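\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lstar}{\ensuremath{\mathtt{L}^{\!\star}}}
\newcommand{\lstarT}{\ensuremath{\mathtt{L}^{\!\star}_T}}
\newcommand{\nlstar}{\ensuremath{\mathtt{NL}^{\!\star}}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\hyp}{\mathcal{H}}
\newcommand{\class}{\mathcal{C}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\probe}{\mathsf{probe}}
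\newcommand{\op}[1]{[\![#1]\!]}

\title{The cost of side-effects in automata learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algorithm \lstarT{} of van Heerdt, Sammartino and Silva learns automata with
side-effects in a monad $T$. Its query complexity depends on the determinized
automaton, which can be exponentially larger than an automaton with $d$ states
for the same language. We study the complexity in terms of $d$. For every monad
and every finite output algebra, we give a learner that needs only $O(d)$
equivalence queries over a fixed alphabet. Its number of membership queries is
nearly linear in the worst-case size of the determinization. We then prove,
without any computational assumption, that non-deterministic automata cannot be
learned efficiently: a learner whose hypotheses have at most $2^{cd}$ states
needs $2^{\Omega(d^2)}$ queries, which matches exhaustive search. Finally, we
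obtain a dichotomy for every monad with two outputs, every finite semiring, and
every finite output algebra with a Mal'cev or majority operation. The cost of
learning is either polynomial in $d$ or $2^{\Theta(d)}$, and it is exponential
exactly when the outputs can express arbitrarily large conjunctions.
\end{abstract}

\section{Introduction}

Active automata learning builds a model of a black-box system by asking
questions about its behavior. Each question requires experiments on the system,
so the number of questions limits what can be learned. Angluin's \lstar{}
algorithm~\cite{angluin87} asks polynomially many in the size of the minimal
deterministic automaton (DFA). Many languages have much smaller descriptions, for
instance as non-deterministic automata (NFAs), and one would like to pay only for
the smaller description.

Van Heerdt, Sammartino and Silva~\cite{hss} treat such descriptions uniformly, as
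automata with side-effects in a monad $T$. They prove that their algorithm
\lstarT{} is correct whenever $T$ preserves finite sets, and they bound its query
complexity by a polynomial in the size $t$ of the minimal $T$-automaton. This
automaton is deterministic. For an NFA with $d$ states, $t$ can be $2^d$.

Two questions arise. How far can the bounds of \lstarT{} be lowered? For which
monads can they be made polynomial in $d$? The central case is that of NFAs.
Efficient learning of NFAs is impossible with equivalence queries
alone~\cite{angluin90}, and it is impossible with both types of query under
cryptographic assumptions~\cite{ak95}. The latter result concerns running time.
It leaves open that a learner with a strong solver could manage with few queries
and small hypotheses, and learners built on solvers are now being
developed~\cite{fbs26}.

In this paper we lower the upper bounds for all monads, and we prove that for
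NFAs no solver can remove the exponential. To our knowledge, this is the first
unconditional superpolynomial lower bound for learning NFAs from membership and
equivalence queries with NFA hypotheses. Together, the two results locate the
boundary between polynomial and exponential cost for all classes of automata that
serve as examples in~\cite{hss}.

\section{Overview and contributions}\label{sec:overview}

We first compare the upper bounds and then explain the idea behind the lower
bound.

\subsection{Counting queries}

A teacher holds a language $\lang \colon A^* \to O$ over an alphabet of size $k$.
A \emph{membership query} asks for a value $\lang(w)$. An \emph{equivalence query}
submits a hypothesis automaton. The teacher answers \emph{yes} if it accepts
$\lang$, and otherwise returns a word on which it is wrong. The learner has
succeeded when it receives the answer \emph{yes}.

Let $n$ be the size of the minimal Moore automaton for $\lang$, and let $m$ be the
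length of the longest counterexample. Suppose that $\lang$ is accepted by an
automaton with $d$ states and side-effects in $T$. Let $N$ be the number of ways
to combine $d$ states, so that $n \le t \le N$, and let $B = O(kd \log N)$ be the
number of bits needed to write the automaton down. For NFAs, $N = 2^d$ and
$B = O(kd^2)$. Table~\ref{tab:bounds} lists the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Algorithm & Equivalence queries & Membership queries \\
\midrule
\lstarT{}, optimized~\cite{hss} & $t$ & $O(tnk + tn\log m)$ \\
\lstar{} on Moore automata~\cite{rs93} & $n$ & $O(kn^2 + n \log m)$ \\
\nlstar{}, for NFAs~\cite{bollig09} & $O(n^2)$ & $O(mkn^3)$ \\
Chase and Freitag, for binary DFAs~\cite{cf20} & $O(n \log n)$ & $O(n^3 \log n)$ \\
Theorem~\ref{thm:upper} with $s = 2$ & $B + 1$ & $O(nB)$ \\
Theorem~\ref{thm:upper} with $s = N$ & $(k+1)d + 2$ & $O(NB)$ \\
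\bottomrule
\end{tabular}
\caption{Query complexities. The last two rows hold for every monad.}
\label{tab:bounds}
\end{table}

Our bounds are better when the side-effect compresses, that is, when $B$ is much
smaller than $n$. For binary NFAs, the worst case goes from $2^d$ equivalence
queries and order $4^d$ membership queries to $O(d)$ and $O(d^2 2^d)$. The gain is
in queries only: our learner performs an exhaustive computation between queries,
and the words it asks about may be long.

\subsection{A hidden token}

For the lower bound we let a word describe a game on $p$ positions. In each round
the word lists a set $x$, then a set $y$, and then a permutation. The elements of
$x \cap y$ are \emph{tokens}, and the rules require the tokens to move according
to the permutation. An NFA with $O(p)$ states can detect a breach of the rules.
Among the words that obey the rules, we want to accept those without tokens.

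A small automaton can inspect one position per round. If it chooses these
positions in secret, then on any fixed word it finds a token with overwhelming
probability. However, every NFA of subexponential size is wrong on some word: it
cannot inspect all positions at once, and it cannot remember which positions it
has cleared while they are being permuted. So there is a language that agrees, on
each single word, with almost all members of a family of small NFAs, but has no
small NFA itself. A teacher that answers according to this language reveals almost
nothing about the secret.

\subsection{Contributions and road map of the paper}

Section~\ref{sec:prelim} fixes the notation. The results are organized as follows.
\begin{itemize}
\item Section~\ref{sec:algorithm} gives the general learner and proves the bounds
in Table~\ref{tab:bounds}. The monad need not preserve finite sets.
\item Section~\ref{sec:small} gives a variant whose queries and hypotheses are
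bounded in terms of the lengths of chains of subalgebras.
\item Section~\ref{sec:lower} proves the lower bound for NFAs over two letters.
An exponential bound persists when $d$ is the size of the canonical residual
automaton, which \nlstar{} returns.
\item Section~\ref{sec:dichotomy} proves the dichotomy between polynomial cost and
cost $2^{\Theta(d)}$.
\item Section~\ref{sec:examples} applies it to concrete types of automata.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We fix a monad $(T,\eta,\mu)$ on the category of sets, a finite $T$-algebra $O$
with at least two elements, and a finite alphabet $A \supseteq \{0,1\}$ of size
$k$. Logarithms are to base $2$. Powers $O^Y$ carry the pointwise algebra
structure, and $f^\sharp \colon TX \to Q$ is the homomorphism extending a function
$f \colon X \to Q$ into an algebra.

For a finite set $X$, each $U \in TX$ defines an \emph{operation}
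$\op{U} \colon O^X \to O$ by $\op{U}(f) = f^\sharp(U)$. We write $F_d$ for the set
of operations with $X = \{1,\dots,d\}$. It is the subalgebra of $O^{O^d}$
generated by the projections, so it is finite even if $TX$ is not. The subalgebra
of $O^Y$ generated by $r_1,\dots,r_d$ is
$\{f \circ (r_1,\dots,r_d) \mid f \in F_d\}$.

\begin{definition}[Succinct automaton~\cite{hss}]
A \emph{succinct automaton} consists of a finite set $X$ of states, an element
$\init \in TX$, and maps $\delta \colon X \to (TX)^A$ and $\out \colon X \to O$.
The languages $o_x \colon A^* \to O$ of its states are given by
\[
 o_x(\varepsilon) = \out(x), \qquad
 o_x(av) = \op{\delta(x)(a)}\bigl(y \mapsto o_y(v)\bigr).
\]
It accepts the language $w \mapsto \op{\init}(x \mapsto o_x(w))$.
\end{definition}

NFAs are the succinct automata for the powerset monad $\Ps$ and $O = \{0,1\}$ with
disjunction. All hypotheses in this paper are succinct automata. A Moore automaton
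is one, by means of $\eta$.

Let $\class_d$ be the set of languages accepted with at most $d \ge 1$ states, or
equivalently with exactly $d$ states. Put
\[
 N = \max\{|F_d|,|O|\}, \qquad B = ((k+1)d+1)\log N .
\]
The \emph{residuals} of a language $\lang$ are the languages
$u^{-1}\lang \colon v \mapsto \lang(uv)$. They are the $n$ states of its minimal
Moore automaton. They generate a subalgebra $M_\lang$ of $O^{A^*}$, which is the
state space of the minimal $T$-automaton and has size $t$.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item $|\class_d| \le 2^B$.
\item If $\lang \in \class_d$, then $M_\lang$ is a homomorphic image of a
subalgebra of $F_d$. In particular, $n \le t \le N$.
\item If $M_\lang$ is generated by $g$ residuals, then $\lang$ is accepted by a
succinct automaton with $g$ states.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The accepted language is determined by $kd+1$ operations and $d$ outputs.

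(2) The map $f \mapsto f \circ (o_1,\dots,o_d)$ is a homomorphism from $F_d$ onto
the subalgebra generated by the state languages. This subalgebra contains $\lang$
and every $a^{-1}o_x$. It is therefore closed under residuals and contains
$M_\lang$.

(3) This is the construction of succinct hypotheses in~\cite{hss}. Take the
generators $r_x$ as states, put $\out(x) = r_x(\varepsilon)$, and choose $\init$
and $\delta(x)(a)$ to express $\lang$ and $a^{-1}r_x$ in terms of the generators.
Induction on words gives $o_x = r_x$.
\end{proof}

With hypotheses of unlimited size, $B+1$ equivalence queries always suffice, by
the halving algorithm~\cite{littlestone88}. A meaningful measure must therefore
also account for the hypotheses.

\begin{definition}[Cost]
Let $\cost(d)$ be the least $C$ for which some deterministic learner identifies
every $\lang \in \class_d$, against every teacher, using at most $C$ queries and
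hypotheses with at most $C$ states.
\end{definition}

In asymptotic statements about $\cost$, the data $T$, $O$ and $A$ are fixed.

\section{A General Algorithm}\label{sec:algorithm}

The learner keeps the set $V \subseteq \class_d$ of languages that have not been
ruled out. The \emph{plurality language} $P$ of $V$ maps a word $w$ to a most
frequent value of $L(w)$ for $L \in V$, with ties broken by a fixed order on $O$.
For a nonempty $W \subseteq V$, let $\err_W(w)$ be the fraction of $L \in W$ with
$L(w) \ne P(w)$.

Asking about words on which the vote is split is the idea behind the certificate
method of Heged\H{u}s~\cite{hegedus95} and Hellerstein et al.~\cite{hprw96}. Its
direct application to DFAs uses a threshold of order $1/n^2$~\cite{cf20}. The next
lemma shows that order $1/n$ suffices if hypotheses may be larger by a constant
factor.

\begin{lemma}\label{lem:collision}
If every language in $W$ has at most $h$ residuals and $\err_W(w) < 1/(4h)$ for
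all $w$, then $P$ has fewer than $2h$ residuals.
\end{lemma}
\begin{proof}
Suppose $u_1,\dots,u_{2h}$ give distinct residuals of $P$. For $i<j$ choose
$v_{ij}$ with $P(u_iv_{ij}) \ne P(u_jv_{ij})$. List the $2h(2h-1)$ words
$u_iv_{ij}$ and $u_jv_{ij}$, with repetitions. Each $L \in W$ divides the $u_i$
into at most $h$ classes according to their residuals, so at least $h$ pairs
$i<j$ lie within a class. For each such pair, $L$ differs from $P$ on $u_iv_{ij}$
or on $u_jv_{ij}$. The average of $\err_W$ over the list is thus at least
$1/(2(2h-1)) > 1/(4h)$, a contradiction.
\end{proof}

The algorithm is shown in Figure~\ref{fig:alg}. It has a parameter $s \ge 2$ that
trades one type of query for the other. Its steps are effective once $F_d$ is
given, since $P$ and the test in line~6 can be computed from the product of Moore
automata for the members of $V$.

\begin{figure}[ht]
\begin{tabbing}
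00\quad \= \quad\ \= \quad\ \= \kill
1 \> $V \gets \class_d$; $h \gets 1$ \\
2 \> \textbf{repeat} \\
3 \>\> \textbf{while} all languages in $V$ have more than $h$ residuals: $h \gets 2h$ \\
4 \>\> $W \gets \{L \in V \mid L \text{ has at most } h \text{ residuals}\}$ \\
5 \>\> $P \gets$ the plurality language of $V$ \\
6 \>\> \textbf{if} some word $w$ has $\err_V(w) \ge 1/s$ or $\err_W(w) \ge 1/(4h)$ \\
7 \>\>\> ask for $\lang(w)$; $V \gets \{L \in V \mid L(w) = \lang(w)\}$ \\
8 \>\> \textbf{else} submit the minimal Moore automaton of $P$ \\
9 \>\>\> on a counterexample $z$: $V \gets \{L \in V \mid L(z) \ne P(z)\}$ \\
10 \> \textbf{until} the answer is \emph{yes}
\end{tabbing}
\caption{Learning by plurality vote.}\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:upper}
Let $\lang \in \class_d$ have $n$ residuals. Given $d$ and $s \ge 2$, the algorithm
identifies $\lang$ with at most $1 + B/\log s$ equivalence queries and at most
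$(s + 16n)B$ membership queries. Every hypothesis has fewer than $4n$ states.
\end{theorem}
\begin{proof}
The target stays in $V$. Hence $h$ is doubled only when $h<n$, and $h < 2n$
throughout. By Lemma~\ref{lem:collision}, each hypothesis has fewer than $2h<4n$
states.

In line~9 we have $\err_V(z) < 1/s$, so $|V|$ is divided by more than $s$. This
happens at most $B/\log s$ times.

Call a membership query \emph{large} if it removes at least a fraction $1/s$ of
$V$. There are at most $s \ln|\class_d| \le sB$ large queries. If the answer
differs from $P(w)$, then at most half of $V$ survives, so the query is large. A
query that is not large therefore has answer $P(w)$ and $\err_V(w) < 1/s$. By
line~6 it removes at least a fraction $1/(4h)$ of $W$. While $h$ is unchanged, $W$
only shrinks, and it is nonempty before each query. So there are at most
$1 + 4hB\ln 2 \le 4hB$ such queries for each value of $h$. These values are
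distinct powers of two below $2n$, and their sum is less than $4n$.
\end{proof}

Once $\lang$ is identified, its minimal $T$-automaton and a succinct automaton with
the fewest states can be found without further queries.

\begin{remark}
If $d$ is unknown, run the algorithm for $1,2,3,\dots$ states in turn, abandoning
a run when $V$ becomes empty. The same analysis applies to each run with $N$ in
place of $n$, so the query bounds grow by a further factor $O(d)$.
\end{remark}

\section{Small Hypotheses}\label{sec:small}

Theorem~\ref{thm:upper} uses deterministic hypotheses. When chains of subalgebras
are short, hypotheses with side-effects do much better. Chain conditions are the
usual measure of progress in algebraic learning algorithms~\cite{us20,cps21}. We
combine them with the vote, which removes any dependence on the counterexamples.

Let $\ell \ge 1$ bound the number of strict inclusions in a chain of subalgebras
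of $F_d \times F_d$. By Proposition~\ref{prop:basic}(2), it bounds chains in
$M_L \times M_L$ for every $L \in \class_d$. Using the diagonal, it also bounds
chains in $M_L$.

\begin{lemma}\label{lem:chain}
Let $P$ be a language that agrees, on each set of at most $(\ell+1)^2$ words, with
some member of $\class_d$. Then $P$ is accepted by a succinct automaton with at
most $\ell$ states.
\end{lemma}
\begin{proof}
Suppose not. By Proposition~\ref{prop:basic}(3) we can choose
$u_1,\dots,u_{\ell+1}$ such that each $u_i^{-1}P$ lies outside the subalgebra
generated by the earlier ones. For $E \subseteq A^*$, let $\theta_E$ consist of
the pairs $(f,f')$ in $F_{\ell+1}$ that take the same value at
$(P(u_1v),\dots,P(u_{\ell+1}v))$ for every $v \in E$. Starting from
$E_0 = \emptyset$, add one word at a time so that
$\theta_{E_0} \supsetneq \theta_{E_1} \supsetneq \cdots$. Stop at a set $E$ when
$|E| = \ell+1$ or $\theta_E = \theta_{A^*}$. Choose $L \in \class_d$ that agrees
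with $P$ on all $u_iv$ with $v \in E$, and let $H \subseteq M_L$ be generated by
the $u_i^{-1}L$.

If $|E| = \ell+1$, the relations ``equal on $E_j$'' on $H$ form a chain of
subalgebras of $M_L \times M_L$ with $\ell+1$ strict inclusions. This is
impossible.

Otherwise $\theta_E = \theta_{A^*}$. An expression for $u_i^{-1}L$ in terms of the
earlier residuals would give a pair in $\theta_E$, and hence the same expression
for $u_i^{-1}P$. So there is none. The subalgebras generated by the first
$0,1,\dots,\ell+1$ of these residuals then form a chain in $M_L$ with $\ell+1$
strict inclusions, which is again impossible.
\end{proof}

\begin{theorem}\label{thm:chain}
We have $\cost(d) \le (\ell+1)^2B + B + 1$, using hypotheses with at most $\ell$
states.
\end{theorem}
\begin{proof}
Run the algorithm with $s = (\ell+1)^2$, dropping $h$ and $W$. In line~8 every word
has $\err_V(w) < 1/s$. By the union bound, $P$ agrees with some member of $V$ on
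any $s$ words. We can therefore submit the automaton from Lemma~\ref{lem:chain}.
All membership queries are large, and the counts in the proof of
Theorem~\ref{thm:upper} apply.
\end{proof}

\section{A Lower Bound for Non-determinism}\label{sec:lower}

In this section automata are NFAs, and languages are sets of words.

\begin{theorem}\label{thm:lower}
There is $c>0$ such that, for all sufficiently large $d$, there is a distribution
of $d$-state NFAs, each with a teacher, with the following property. Any learner,
possibly randomized, whose hypotheses have at most $2^{cd}$ states succeeds within
$q$ queries with probability at most $q\,2^{-cd^2}$.

The teachers return shortest counterexamples. With probability at least
$1 - q\,2^{-cd^2}$, the first $q$ queries all fail to end the run and all
counterexamples to them have length $d^{O(1)}$.
\end{theorem}

Submitting all $d$-state NFAs in turn takes $2^{O(d^2)}$ queries. So the query
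complexity is $2^{\Theta(d^2)}$ for every limit on the hypotheses between $d$ and
$2^{cd}$ states. By Theorem~\ref{thm:upper}, it falls to $O(d^22^d)$ when the limit
is $2^{d+2}$.

\subsection{Plays and secrets}

Let $p = 2^\lambda$ be large, and let $\Z_p$ be the set of \emph{positions}. Let
$\F$ be the field with $p^2$ elements, represented by strings of $2\lambda$ bits.
Let $\rho \colon \F \to \Z_p$ read the first $\lambda$ bits as a number. Put
$g = \lfloor p^2/(4\lambda) \rfloor$ and $r = gp^2 \le p^4$. We identify the
\emph{rounds} $1,\dots,r$ with the pairs $(\nu,b) \in \{1,\dots,g\} \times \F$ in
lexicographic order.

\begin{definition}[Play]
A \emph{play} assigns to each round $i$ two sets $x_i,y_i \subseteq \Z_p$ and a
permutation $\pi_i$ of $\Z_p$. Write $I_i = x_i \cap y_i$. The play is
\emph{legal} if $I_{i+1} = \pi_i(I_i)$ for all $i<r$. A legal play is \emph{empty}
if all $I_i$ are empty, and \emph{occupied} otherwise, in which case all $I_i$ are
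nonempty.
\end{definition}

A \emph{secret} is a Boolean $p \times p$ matrix $\omega$. We read its first
$4\lambda g$ entries as pairs $(u_\nu,v_\nu) \in \F^2$ for $1 \le \nu \le g$, and
we put $\probe_\omega(\nu,b) = \rho(u_\nu + v_\nu b)$. The secret \emph{catches} a
play if $\probe_\omega(i) \in I_i$ for some round $i$.

\begin{lemma}\label{lem:catch}
A uniformly random secret fails to catch a given occupied play with probability at
most $2^{-p^2/5}$.
\end{lemma}
\begin{proof}
Choose $j_i \in I_i$ for each $i$. For fixed $\nu$, the $p^2$ events
$\probe_\omega(\nu,b) = j_{(\nu,b)}$ are pairwise independent and have probability
$1/p$. The number that occur has mean $p$ and variance at most $p$. By Chebyshev's
inequality it is zero with probability at most $1/p$. Different values of $\nu$
use independent entries of $\omega$, so the probability of failure is at most
$p^{-g} \le 2^{\lambda - p^2/4} \le 2^{-p^2/5}$.
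\end{proof}

\subsection{Writing plays as words}

An automaton with $O(p)$ states cannot keep track of the round and a position at
the same time. We therefore let the word contain instructions for computing the
probes. The instructions do not depend on the secret.

For $i = (\nu,b)$, the condition $\probe_\omega(i) = j$ is a disjunction over the
pairs $(u,v)$ with $\rho(u+vb) = j$. Each disjunct, $(u_\nu,v_\nu) = (u,v)$, is a
conjunction of $4\lambda$ literals of the form $\omega(\alpha,\beta) = \gamma$,
where $0 \le \alpha,\beta < p$. Write such a literal as
$\mathtt{u}^\alpha\,\mathtt{t}_\gamma\,\mathtt{u}^\beta\,{\wedge}$, and end each
conjunction with the symbol $\vee$. Let $\varphi_{i,j}$ be the resulting word. The
\emph{template} is
\[
 \prod_{i=1}^{r} \Bigl( \prod_{j=0}^{p-1} \varphi_{i,j}\,\square_x \Bigr)
 \Bigl( \prod_{j=0}^{p-1} \varphi_{i,j}\,\square_y \Bigr)\,
 \square_\pi^{\,p^2}\,\$ .
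\]
A \emph{filling} writes a bit into each \emph{slot} $\square_x$, $\square_y$,
$\square_\pi$, keeping its subscript. It describes a play. The $x$- and $y$-slots
of round $i$ hold the characteristic vectors of $x_i$ and $y_i$. The $\pi$-slots,
numbered $\sigma = 0,\dots,p^2-1$, are executed in order, and a slot holding $1$
exchanges the positions $\sigma$ and $\sigma+1$ modulo $p$. Every permutation
arises in this way, by bubble sort.

\begin{lemma}\label{lem:two}
There is an NFA with $O(p)$ states that accepts a filling exactly when its play is
not legal. For each $\omega$ there is an NFA with $O(p)$ states that accepts a
filling exactly when $\omega$ does not catch its play.
\end{lemma}
\begin{proof}
The first automaton guesses a position $j_1$ and follows $j_{i+1} = \pi_i(j_i)$.
It stores the followed position minus the number of slots read, as an offset in
$\Z_p$. An $x$- or $y$-slot belongs to the followed position exactly when the
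offset is $0$. A $\pi$-slot holding $1$ exchanges the offsets $0$ and $1$. After
every slot the offset is decremented. With constant further memory the automaton
determines in each round whether $j_i \in I_i$, and it accepts if the answer ever
changes. Such a $j_1$ exists exactly when the play is not legal.

The second automaton evaluates literals with one counter. It counts up to
$\alpha$. On $\mathtt{t}_\gamma$ it sets the counter non-deterministically to any
$\beta'$ and records whether $\omega(\alpha,\beta') = \gamma$; this is where
$\omega$ enters the transition relation. It then counts down, and blocks unless it
reaches zero exactly at $\wedge$. One run survives, and it has the correct truth
value. Constant further memory suffices to evaluate each $\varphi_{i,j}$, to store
the bit in the $x$-slot with $j = \probe_\omega(i)$, and to compare it with the
corresponding $y$-slot. The automaton accepts if the two bits are never both $1$.
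\end{proof}

We also need to recognize words that do not follow the template. For this we use
the invalid-computation technique of Meyer and Stockmeyer~\cite{ms72}.

A fixed deterministic Turing machine prints the template from $\lambda$ in space
$O(\lambda)$, since it needs only a constant number of counters and arithmetic in
$\F$. We let it print at most one symbol per step, determined by its control
state. Its \emph{history} is the concatenation of its configurations, padded to
the same length $O(\lambda)$ and separated by markers. The history has length
$p^{O(1)}$. An NFA with $O(\lambda)$ states accepts all other words. It checks that
the first configuration is wrong, or that some symbol is not the one dictated by
its neighborhood in the previous configuration, or that the word does not end
directly after the first halting configuration.

Now attach a bit to each symbol of the history that holds a control state printing
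a slot. Encode the resulting constant-size alphabet by binary blocks of equal
length. We call the words so obtained \emph{well formed}. They have a common
length $m_p = p^{O(1)}$ and correspond bijectively to the fillings. Define
\begin{align*}
 K &= A^* \setminus \{\text{well-formed words whose play is occupied}\}, \\
 K_\omega &= A^* \setminus \{\text{well-formed words whose play is legal and
 caught by } \omega\}.
\end{align*}

\begin{proposition}\label{prop:family}
Each $K_\omega$ is accepted by an NFA with $O(p)$ states. The languages $K$ and
$K_\omega$ agree on all words that are not well formed. For every word $w$, the
probability that they disagree on $w$ is at most $2^{-p^2/5}$.
\end{proposition}
\begin{proof}
Take the union of the automaton for incorrect histories, which ignores the
attached bits, and the two automata of Lemma~\ref{lem:two}, which read only the
printed symbols and their bits. Decoding binary blocks multiplies the number of
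states by a constant. Finally, add a constant-size automaton for the words that
are not sequences of code blocks. The result accepts $K_\omega$.

A legal play that is caught is occupied. So $K$ and $K_\omega$ differ exactly on
the occupied plays that $\omega$ fails to catch, and Lemma~\ref{lem:catch} applies.
\end{proof}

\subsection{No small automaton finds every token}

We need the following lemma, whose proof is recalled in the appendix.

\begin{lemma}[Kaibel and Weltge~\cite{kw15}]\label{lem:kw}
Let $X$ and $Y$ be families of subsets of a finite set $J$ such that
$|x \cap y| \ne 1$ for all $x \in X$ and $y \in Y$. Then $X \times Y$ contains at
most $2^{|J|}$ disjoint pairs.
\end{lemma}

\begin{proposition}\label{prop:hard}
For large $p$, every NFA with at most $2^{p/22}$ states disagrees with $K$ on a
well-formed word.
\end{proposition}
\begin{proof}
Suppose an NFA with $D \le 2^{p/22}$ states accepts the words of all empty plays.
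We show that it accepts the word of an occupied play. Fix one way of writing each
permutation. Cut the well-formed words at fixed places into $3r$ pieces, so that
the three pieces of round $i$ depend only on $x_i$, $y_i$ and $\pi_i$,
respectively.

\emph{Choosing a run.} Fix an accepting run for each empty play. For states
$q,q',q''$, let $X_i(q,q')$ be the set of those $x_i$ whose piece can lead from $q$
to $q'$. Define $Y_i(q',q'')$ and $\Pi_i(q,q')$ likewise. Put
$\tau = 1/(3rD^3)$. Call $(q,q',q'')$ \emph{thin} in round $i$ if
$X_i(q,q') \times Y_i(q',q'')$ contains less than a fraction $\tau$ of the $3^p$
disjoint pairs. Call $(q,q')$ thin in round $i$ if $\Pi_i(q,q')$ contains less than
a fraction $\tau$ of all permutations.

In a uniformly random empty play, each $(x_i,y_i)$ is a uniform disjoint pair and
each $\pi_i$ is a uniform permutation. The probability that its run crosses the
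corresponding pieces by a thin triple or pair is thus at most
$r(D^3+D^2)\tau < 1$. Choose a run that uses none, and let $X_i,Y_i,\Pi_i$ be its
sets. The NFA accepts \emph{every} play with $x_i \in X_i$, $y_i \in Y_i$ and
$\pi_i \in \Pi_i$ for all $i$. For large $p$ we have
\[
 \tau \ \ge\ \frac{2^{-3p/22}}{3p^4} \ \ge\ 2^{-p/7} \ >\ (2/3)^{p/4}
 \ >\ (3/4)^{p/2}.
\]

\emph{Most positions can hide a token.} Let $G_i$ be the set of positions $j$ such
that $x \cap y = \{j\}$ for some $(x,y) \in X_i \times Y_i$, and let $J$ be its
complement. Fix the parts of $x$ and $y$ outside $J$ to a disjoint pair, in one of
$3^{p-|J|}$ ways. The remaining families on $J$ satisfy the hypothesis of
Lemma~\ref{lem:kw}. Hence $\tau 3^p \le 3^{p-|J|}2^{|J|}$. This gives $|J| < p/4$,
so $|G_i| > 3p/4$.

\emph{Tokens can spread.} Let $R \subseteq \Z_p$ with $|R| \ge p/2$, and let
$\Pi_i(R) = \bigcup_{\pi \in \Pi_i} \pi(R)$. A uniform permutation maps $R$ into a
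given set $R'$ with probability at most $(|R'|/p)^{|R|}$. Hence
$\tau \le (|\Pi_i(R)|/p)^{p/2}$, which gives $|\Pi_i(R)| > 3p/4$.

\emph{Building the play.} Put $R_1 = G_1$ and $R_{i+1} = G_{i+1} \cap \Pi_i(R_i)$.
By induction, $|R_i| > p/2$ for all $i$. Going backwards from an element of $R_r$,
we find $j_i \in G_i$ and $\pi_i \in \Pi_i$ with $\pi_i(j_i) = j_{i+1}$ for $i<r$.
Take any $\pi_r \in \Pi_r$, and choose $(x_i,y_i) \in X_i \times Y_i$ with
$x_i \cap y_i = \{j_i\}$. This play is occupied and accepted.
\end{proof}

\subsection{The teacher}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $p$ to be the largest power of two for which the automata of
Proposition~\ref{prop:family} have at most $d$ states. Then $p = \Theta(d)$, and we
choose $c$ so that $cd \le p/22$ and $cd^2 \le p^2/5$. The target is $K_\omega$ for
a uniform $\omega$.

For each hypothesis $\hyp$ with at most $2^{p/22}$ states, fix a shortest word
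$z(\hyp)$ on which it disagrees with $K$. By Proposition~\ref{prop:hard}, this word
exists and has length at most $m_p$. If $K_\omega$ agrees with $K$ on $z(\hyp)$,
the teacher returns $z(\hyp)$. This is a shortest counterexample, because $K$ and
$K_\omega$ agree on words shorter than $m_p$. In all other cases the teacher
returns any shortest counterexample, or \emph{yes} if there is none.

Fix the learner's random choices. Run it for $q$ queries, answering membership
queries by $K$ and equivalence queries by $z(\hyp)$. This run does not depend on
$\omega$, and it involves one word per query. With probability at least
$1 - q\,2^{-p^2/5}$, the languages $K$ and $K_\omega$ agree on all these words. In
that case it is also the run against the teacher for $K_\omega$. It contains no
answer \emph{yes} and no counterexample longer than $m_p$. Averaging over the
learner's random choices completes the proof.
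\end{proof}

\begin{corollary}\label{cor:time}
For NFAs, $\cost(d) = 2^{\Theta(d)}$. Moreover, no learner with NFA hypotheses has
its running time bounded at every moment by $2^{o(d)}m^{O(1)}$, where $m$ is the
length of the longest counterexample so far.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}, and the lower bound is
Theorem~\ref{thm:lower}. As long as $m = d^{O(1)}$, a learner with the stated
running time asks $2^{o(d)}$ queries and writes hypotheses with $2^{o(d)}$ states.
By Theorem~\ref{thm:lower}, it is unlikely either to succeed or to receive a longer
counterexample before its time is used up.
\end{proof}

One might hope for a bound that is polynomial in the size of the automaton that
\nlstar{} returns. An NFA is \emph{residual} if the language of each state is a
residual of its language. The canonical residual automaton has the fewest states
among these~\cite{dlt02}.

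\begin{corollary}\label{cor:rfsa}
Learning with NFA hypotheses of at most $2^{c'd}$ states requires $2^{\Omega(d)}$
queries, for some $c'>0$, even if the canonical residual automaton of the target
has at most $d$ states.
\end{corollary}
\begin{proof}
Number the $O(p)$ states of the NFA for $K_\omega$, and choose
$\kappa \in \{0,1\}^p$ uniformly. Add a new initial state from which the letter $0$
leads to the old initial states. Add a path from it such that $1\kappa0^i1$ leads
to state $i$. The new automaton has $O(p)$ states. Each state is the only one
reached by some word, so the automaton is residual. On any given word it disagrees
with $0K$ with probability at most $2^{-p}$. An NFA for $0K$ yields one for $K$
with the same states, so the preceding argument applies with $0K$ in place of $K$.
\end{proof}

\section{A Dichotomy}\label{sec:dichotomy}

We return to a general monad. A \emph{polynomial operation} of $O$ is an operation
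with some arguments fixed to constants. The polynomial operations are the
operations for the monad $T(-+O)$.

If two monads induce the same polynomial operations on $O$, an automaton for one
can be converted into an automaton for the other by adding $|O|$ \emph{sink}
states, which accept the constant languages. Their costs therefore satisfy
$\cost'(d) \le \cost(d+|O|) + |O|$ in both directions. This does not affect the
statements below, so we may replace $T$ by any monad with the same polynomial
operations.

\begin{definition}[Conjunctive algebra]
For $e \ge 1$, let $\Delta_e$ be the subalgebra of $O^{\{0,1\}^e}$ generated by the
functions that depend on at most one coordinate. A \emph{spike} is a function that
is constant except at exactly one point. The algebra $O$ is \emph{conjunctive} if
every $\Delta_e$ contains a spike.
\end{definition}

A ternary operation $\mathsf{m}$ is \emph{Mal'cev} if
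$\mathsf{m}(x,y,y) = x = \mathsf{m}(y,y,x)$. It is a \emph{majority} operation if
$\mathsf{m}(x,x,y) = \mathsf{m}(x,y,x) = \mathsf{m}(y,x,x) = x$.

\begin{theorem}\label{thm:dichotomy}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] Every operation of $O$ depends on at most one argument.
\item[(b)] $O$ has a Mal'cev or majority polynomial operation.
\item[(c)] $T$ is the free semimodule monad of a semiring.
\item[(d)] $O$ has two elements.
\end{enumerate}
Then $\cost(d) = 2^{\Theta(d)}$ if $O$ is conjunctive, and $\cost(d) = d^{O(1)}$
otherwise. In case~(c), the cost is polynomial exactly when $(O,+)$ is a group. In
case~(d), it is polynomial exactly when all operations are affine over $\F_2$.
\end{theorem}

The first lemma uses the finite unions theorem of Folkman, Rado and
Sanders~\cite{grs90}. It states that for all $e$ and $b$ there is $e'$ such that
every $b$-coloring of the nonempty subsets of an $e'$-element set admits $e$
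disjoint nonempty sets whose nonempty unions all have the same color.

\begin{lemma}\label{lem:ramsey}
If $O$ is not conjunctive, then there is a set $Z \subseteq O^d$ of size $d^{O(1)}$
such that restriction $F_d \to O^Z$ is injective.
\end{lemma}
\begin{proof}
Let $\Delta_e$ contain no spike, and take $e'$ for $e$ and $|O|$ colors. Fix
$o \in O$. The \emph{weight} of a point of $O^d$ is its number of coordinates
different from $o$. Let $Z$ consist of the points of weight less than $e'$.

Suppose distinct $f,f' \in F_d$ agree on $Z$, and let $z$ be a point of least
weight at which they differ. Choose $e'$ coordinates where $z$ is not $o$. For a
subset $I$ of them, let $z^I$ be $z$ with the coordinates in $I$ set to $o$. For
nonempty $I$ we have $f(z^I) = f'(z^I)$, and we color $I$ by this value. We obtain
disjoint $I_1,\dots,I_e$ whose nonempty unions all have one color $c$. One of
$f(z)$ and $f'(z)$ is not $c$, say $f(z)$. Then
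\[
 (b_1,\dots,b_e) \mapsto f\bigl(z^{\bigcup_{b_i=1} I_i}\bigr)
\]
is a spike. It lies in $\Delta_e$ because each argument of $f$ depends on at most
one $b_i$. This is a contradiction.
\end{proof}

The next lemma is known~\cite{bd06,bp75}; see the appendix.

\begin{lemma}\label{lem:short}
If $O$ has a Mal'cev or majority operation and $Y$ is finite and nonempty, then a
chain of subalgebras of $O^Y$ has at most $|Y|^2|O|^2$ strict inclusions.
\end{lemma}

\begin{lemma}\label{lem:shatter}
Suppose there are $a \ne c$ in $O$ such that $\Delta_e$ contains all functions
$\{0,1\}^e \to \{a,c\}$. Then $\cost(e|O|^2+|O|) \ge 2^e$.
\end{lemma}
\begin{proof}
For a word $w$, let $z(w)_i = 1$ if $w$ has an $i$-th letter and it is $1$, and let
$z(w)_i = 0$ otherwise. Take the sinks, together with states $(i,\phi)$ of output
$\phi(0)$, for $1 \le i \le e$ and $\phi \colon \{0,1\} \to O$. For $i>1$, every
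letter leads from $(i,\phi)$ to $(i-1,\phi)$. From $(1,\phi)$, the letter $1$ leads
to the sink $\phi(1)$ and all other letters lead to the sink $\phi(0)$. State
$(i,\phi)$ accepts $w \mapsto \phi(z(w)_i)$. By choosing $\init$ we can thus accept
$f \circ z$ for any $f \in \Delta_e$.

The teacher chooses $f \colon \{0,1\}^e \to \{a,c\}$ as the run proceeds. A
membership query fixes at most one value. As long as some value is free, the
teacher can refute any hypothesis by fixing that value. So the learner does not
succeed within $2^e$ queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
(a) Each function in $\Delta_2$ depends on at most one coordinate, so $O$ is not
conjunctive. Since $N \le d|O|^{|O|}$, Theorem~\ref{thm:upper} gives polynomial
cost.

(b) We may assume that all polynomial operations are operations. Let $Z$ be as in
Lemma~\ref{lem:ramsey} if $O$ is not conjunctive, and let $Z = O^d$ otherwise. Then
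$\log N \le |Z|\log|O|$, and $F_d \times F_d$ embeds into a power of $O$ with
$2|Z|$ coordinates. By Lemma~\ref{lem:short} and Theorem~\ref{thm:chain}, the cost
is polynomial in $d$ and $|Z|$. This proves both upper bounds.

For the lower bound we verify the hypothesis of Lemma~\ref{lem:shatter} for every
$e$. If $\mathsf{m}$ is a majority operation, take any $a \ne c$. On $\{a,c\}$, the
operations $\mathsf{m}(-,-,a)$ and $\mathsf{m}(-,-,c)$ are disjunction and
conjunction. All literals lie in $\Delta_e$, so all functions into $\{a,c\}$ do. If
$\mathsf{m}$ is Mal'cev and $O$ is conjunctive, take a spike with value $a$ at one
point and $c$ elsewhere. Negating coordinates moves it to any point. If two
functions $f,f'$ into $\{a,c\}$ take the value $a$ on disjoint sets, then
$\mathsf{m}(f,c,f')$ takes the value $a$ on their union and $c$ elsewhere. Again we
obtain all functions into $\{a,c\}$.

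(c) If $(O,+)$ is a group, then $x-y+z$ is a Mal'cev operation, since negation is a
repeated sum in a finite group. The functions in $\Delta_2$ have the form
$\phi(b_1)+\phi'(b_2)$, and none is a spike. So (b) gives polynomial cost.

Otherwise some element has no additive inverse. As $O$ is finite, a positive
multiple $\xi$ of it satisfies $\xi+\xi = \xi$, and $\xi$ has no inverse either.
With $\phi(0) = 0$ and $\phi(1) = \xi$, the function $\sum_i \phi(b_i)$ is a spike,
so $O$ is conjunctive. We have $N \le |O|^{|O|d}$, and Theorem~\ref{thm:upper}
gives cost $2^{O(d)}$.

For the lower bound, give the initial states and transitions of an NFA weight $1$,
and give its accepting states output $\xi$ and the others output $0$. The result
takes the value $\xi$ on accepted words and $0$ elsewhere. Let $\xi K_\omega$ and
$\xi K$ be the languages obtained in this way.

Conversely, take a hypothesis with $D$ states. Its value on a word is a sum over
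paths, and a sum in a commutative monoid is invertible exactly when all summands
are. So the words with non-invertible value are accepted by the following NFA with
$D|O|$ states. A state $(x,c)$ is initial if $\init(x)\cdot c$ is not invertible.
It is accepting if $c = \out(x)$. It has an $a$-transition to $(y,c')$ if
$c = \delta(x)(a)(y)\cdot c'$. By Proposition~\ref{prop:hard}, a hypothesis with
$D|O| \le 2^{p/22}$ therefore disagrees with $\xi K$ on a well-formed word. The
proof of Theorem~\ref{thm:lower} now applies to the targets $\xi K_\omega$.

(d) The polynomial operations form a clone on $\{0,1\}$ containing both constants.
By Post's classification~\cite{post41} there are seven such clones. They are
generated, together with the constants, by
\[
 \emptyset, \quad \{\neg\}, \quad \{\oplus\}, \quad \{\vee\}, \quad \{\wedge\},
 \quad \{\vee,\wedge\}, \quad \{\vee,\neg\}.
\]
The first two fall under (a). The third falls under (c), with the field $\F_2$.
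These three consist of affine operations and have polynomial cost. The fourth and
fifth fall under (c), with the Boolean semiring, and the last two contain a
majority operation. These four are conjunctive and contain non-affine operations.
\end{proof}

\section{Examples}\label{sec:examples}

We go through the types of automata considered in~\cite{hss} and add two that lie
outside its hypotheses.

\paragraph{Non-deterministic and universal automata.}
The cost is $2^{\Theta(d)}$. Since $t \le 2^d$, the polynomial dependence on $t$ in
the analysis of \lstarT{} cannot be replaced by $t^{o(1)}$ for both queries and
hypotheses, whatever the algorithm. Theorem~\ref{thm:lower} also applies to the
SMT-based learner of Ferreira, Batz and Silva~\cite{fbs26}, whose hypotheses never
have more states than the target. Over the Boolean semiring it needs
$2^{\Omega(d^2)}$ queries in the worst case.

\paragraph{Partial and writer automata.}
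All operations depend on at most one argument, so the cost is polynomial.

\paragraph{Weighted automata.}
Over a finite semiring, with outputs in the semiring, the cost is polynomial if the
semiring is a ring. For every other finite semiring it is $2^{\Theta(d)}$.

\paragraph{Alternating automata.}
The operations are the monotone Boolean functions, which include majority. The
cost is $2^{\Theta(d)}$, although $N$ is doubly exponential in $d$.

\paragraph{Tropical automata.}
Here the outputs are infinite, but the lower bound still holds. Consider a semiring
without zero divisors in which $1+1 = 1 \ne 0$. NFAs are weighted automata with
weights $0$ and $1$. A sum is zero only if all summands are, so the support of a
weighted automaton is accepted by an NFA with the same states. The query bound of
Theorem~\ref{thm:lower} follows by the same proof.

\paragraph{Automata over groups.}
Let $T$ be the free group monad, which does not preserve finite sets, and let $O$
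be a nontrivial finite group. The operation $xy^{-1}z$ is Mal'cev. If $O$ is not
nilpotent, then for every $e$ there is a commutator $[g_1,\dots,g_e] \ne 1$. The
function $b \mapsto [g_1^{b_1},\dots,g_e^{b_e}]$ is a spike, so the cost is
$2^{\Theta(d)}$. If $O$ is nilpotent of class $c$, then $F_d$ is a $d$-generated
group of class at most $c$ and bounded exponent, so $\log|F_d| = O(d^c)$. For large
$e$, the algebra $\Delta_e$ then has fewer than $2^{2^e}$ elements. By the proof of
case~(b), $O$ is not conjunctive, and the cost is polynomial.

\section{Conclusion}

We have bounded the number of queries needed to learn automata with side-effects
in terms of their own number of states. For every monad and finite output algebra,
linearly many equivalence queries suffice. For NFAs, exhaustive search is optimal
up to the constant in the exponent unless hypotheses are exponentially large. For
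the algebras in Theorem~\ref{thm:dichotomy}, large conjunctions are the only
obstacle to polynomial cost.

\paragraph{Related Work.}
The framework and the bounds we improve are those of van Heerdt, Sammartino and
Silva~\cite{hss}. General algebraic and categorical learners were later given by
Urbat and Schr\"oder~\cite{us20} and by Colcombet, Petri\c{s}an and
Stabile~\cite{cps21}. For weighted automata, subsequent work treats principal ideal
domains~\cite{hkrs20}, number rings~\cite{agps25}, and conditions for
termination~\cite{bls26}. Polynomial learnability over finite fields and rings is
what chain arguments of this kind give, and we claim no novelty for it. Daviaud and
Johnson~\cite{dj25} show limitations of hypotheses built from Hankel matrices. Our
lower bounds do not restrict how hypotheses are built.

The connection between query complexity and certificates is due to
Heged\H{u}s~\cite{hegedus95} and Hellerstein et al.~\cite{hprw96}. Chase and
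Freitag~\cite{cf20} used it to obtain bounds for DFAs that do not depend on
counterexample length. In this terminology, Propositions~\ref{prop:family}
and~\ref{prop:hard} show that NFAs do not have polynomial certificates. Answering
with a language close to most targets goes back to Angluin's approximate
fingerprints~\cite{angluin90}. Making membership queries useless by checking the
form of a word appears in the reductions of Angluin and Kharitonov~\cite{ak95}.
Their result is conditional, but unlike ours it also covers hypotheses that are not
NFAs.

For algebras with a Mal'cev term, being non-conjunctive amounts to
supernilpotence~\cite{am10}, and the gap between small and doubly exponential $|F_d|$
is due to Kearnes~\cite{kearnes99}. Kompatscher~\cite{kompatscher18} uses a Ramsey
argument related to Lemma~\ref{lem:ramsey} for such algebras. Nilpotence also
appears in the results of Gavald\`a, Tesson and Th\'erien~\cite{gtt06} on learning
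expressions over monoids.

\paragraph{Future Work.}
We have not classified all finite output algebras. Outside the cases of
Theorem~\ref{thm:dichotomy}, we do not know whether conjunctive algebras always
have exponential cost, or whether the others always have polynomial cost. For NFAs,
the constant in $2^{\Theta(d)}$ is open. It is also open whether the query bounds of
Theorem~\ref{thm:upper} can be met in time polynomial in $n$, $B$ and $m$.

\appendix
\section{Omitted proofs}

\begin{proof}[Proof of Lemma~\ref{lem:kw}, following~\cite{kw15}]
We use induction on $|J|$, the empty case being clear. Let $R$ be the set of
disjoint pairs in $X \times Y$, and fix $j \in J$. Let $R_1$ consist of those
$(x,y) \in R$ for which $j \in x$, or for which $j \notin x \cup y$ and
$(x \cup \{j\},y) \notin R$. Define $R_2$ symmetrically. These two sets cover $R$,
since otherwise some $x \cup \{j\} \in X$ and $y \cup \{j\} \in Y$ would meet in
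exactly $\{j\}$. Deleting $j$ is injective on $R_1$ and maps it to disjoint pairs in
\[
 \{x \setminus \{j\} \mid x \in X\} \times \{y \in Y \mid j \notin y\}.
\]
These two families satisfy the hypothesis on $J \setminus \{j\}$. Hence
$|R_1| \le 2^{|J|-1}$, and likewise for $R_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
With a majority operation, a subalgebra of $O^Y$ is determined by its projections
to pairs of coordinates~\cite{bp75}. These projections have at most $|Y|^2|O|^2$
elements in total, and their total size increases at each strict inclusion.

For a Mal'cev operation $\mathsf{m}$ we follow~\cite{bd06}. Order $Y$. The
\emph{signature} of a subalgebra $R$ is the set of triples $(y,f(y),f'(y))$ with
$f,f' \in R$ equal on all coordinates before $y$. It has at most $|Y||O|^2$
elements, so it suffices to show that $R \subseteq R'$ with equal signatures
implies $R = R'$. Let $f' \in R'$. Then the signature is nonempty, and so is $R$.
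Suppose $f \in R$ agrees with $f'$ before $y$. The triple $(y,f(y),f'(y))$ is in
the signature of $R'$, so it is witnessed by some $h,h' \in R$. The element
$\mathsf{m}(f,h,h') \in R$ agrees with $f'$ up to and including $y$. By induction
along $Y$, we get $f' \in R$.
\end{proof}

\end{document}
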